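\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sect}{\operatorname{sc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ob}{\Omega_{\mathrm b}}
\newcommand{\Oc}{\Omega_{\mathrm{ctbl}}}
\newcommand{\Os}{\Omega_{F_\sigma}}

\begin{document}
\title{On the elimination of partial functionals from Kleene computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partial functionals of type $3$ that decide whether a set of reals from a given class is empty. We work with Kleene's schemes S1-S9 and the quantifier $\exists^2$. Normann and Sanders have shown that the finiteness functional $\Omega$ is not computationally equivalent to any total functional. We show that \emph{every} total functional of type $3$ computable in $\Omega$, or even in the emptiness test for $F_\sigma$-sets, is computable in $\exists^2$ alone. This fails for $G_\delta$-sets. In the case of $\Omega$, it is enough that the functional is defined on all \emph{closed} sets. It follows that the emptiness test $\Omega_C$ for closed sets is strictly stronger than $\Omega$, which answers a question of Normann and Sanders. Our main tool is a separation theorem for sets of functionals of type $2$.
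\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Can an oracle that only answers under a promise help with a problem that comes with no promise? We consider this question in Kleene's higher-order computability theory, with the quantifier $\exists^2$ always available. Our main examples of oracles are the \emph{structure functionals} $\Omega_\Gamma$ of Normann and Sanders. Such a functional decides whether a set of reals from the class $\Gamma$ is empty, and is undefined on all other inputs.

\smallskip

The test for sets with at most one element is equivalent to the finiteness functional $\Omega$ of \cite{NS22}. The \emph{cluster theorems} of that paper show that many operations on regulated functions and functions of bounded variation are equivalent to $\Omega$ as well. The main theorem on partiality, in \cite[\S3.4.5]{NS22}, states that no \emph{total} functional of type $3$ is equivalent to $\Omega$. The strongest extension known to us is in \cite{NS24}: no total functional lies between $\Omega$ and the test $\Omega_C$ for closed sets. Whether $\Omega$ and $\Omega_C$ are equivalent is left open there (see \cite[\S1.1]{NS24}). More recently, the test $\Omega_\Delta$ for \emph{ambivalent} sets, i.e.\ sets that are both $F_\sigma$ and $G_\delta$, has been given a cluster of its own in \cite{NS26}.

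\smallskip

The above results on partiality exclude total functionals that compute $\Omega$. We determine \emph{all} total functionals of type $3$ below these oracles, and we also weaken the requirement of totality. Our \emph{elimination theorem} (Theorem \ref{main}) has the following instances, where $\Os$ and $\Oc$ are the tests for $F_\sigma$-sets and countable sets.
\begin{itemize}
\item A total functional of type $3$ that is computable in $\Os$ is computable in $\exists^2$.
\item A functional on the countable sets that is computable in $\Omega_\Delta$ is computable in $\exists^2$.
\item A functional on the closed sets that is computable in $\Oc$ is computable in $\exists^2$.
\end{itemize}
The first item contains the two aforementioned theorems on total functionals, and it fails for $G_\delta$-sets. The other two items yield the following inequalities, of which the first solves the problem from \cite{NS24}:
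\begin{equation}\label{chain}
\Omega<\Omega_C\leq\Omega_\Delta<\Os\qquad\text{and}\qquad\Omega<\Oc<\Os.
\end{equation}
They also show that certain hypotheses in the cluster theorems of \cite{NS22} cannot be dropped. In the positive direction, the enumeration of closed sets with a given bound on the Cantor-Bendixson rank does belong to the $\Omega$-cluster (Theorem \ref{rank}).

\smallskip

As to methods, we carry over some classical descriptive set theory from reals to functionals of type $2$. The models are Lusin's separation theorem with Kleene's effective version, the theorems of Lusin-Souslin and Lusin-Novikov, and Mycielski's construction of independent perfect sets (see \cite{Kec95, Mos}). A finite analogue of our use of separation is the search for a unique witness by querying certificates, as in \cite{BI}. The idea of securing an infinite branch of a computation tree by countably much information is taken from \cite[\S3.3.3]{NS22}.

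\smallskip

Section \ref{prelim} contains the preliminaries. We prove the separation theorem in Section \ref{sep} and the elimination theorem, with its consequences, in Section \ref{elim}.

\section{Preliminaries}\label{prelim}
We fix our model of computation (Section \ref{kleene}), our oracles (Section \ref{oracles}), and the spaces from which our inputs are taken (Section \ref{inputs}).

\subsection{Kleene's higher-order computability theory}\label{kleene}
We work in $\mathsf{ZFC}$ and directly with the schemes S1-S9 (\cite{Kle, LN}). The functional $\exists^2$ is an argument of every computation and is omitted from the notation. A \emph{real} is an element of $\N^\N$. By means of a fixed arithmetical bijection between $\N^\N$ and $2^\N$, we view functionals of type $2$ as total maps $2^\N\to\N$. Subsets of $2^\N$ are identified with their characteristic functions. We write $[\sigma]$ for the cylinder given by a binary string $\sigma$, $[T]$ for the set of paths through a tree $T$, and $\sigma\perp\tau$ for incompatibility of strings.

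\smallskip

First of all, we apply S1-S9 to \emph{partial} functionals $\Phi$ of type $3$, as in \cite[\S1.2.1]{NS24}. An application of $\Phi$ via S8 has a value exactly when its argument is total and belongs to $\dom(\Phi)$. We say that $\Psi$ is \emph{computable in} $\Phi$, written $\Psi\leq\Phi$, if some index computes $\Psi$ from $\Phi$ on all of $\dom(\Psi)$. Nothing is required on other inputs.

\smallskip

Secondly, fix $\Phi$ and consider computations with one input $F$ of type $2$. Subcomputations only introduce new arguments of types $0$ and $1$. A \emph{configuration} is a real $c$ that codes an index and a list of arguments, with placeholders for $\Phi$, $\exists^2$, and $F$. We write $c(F)$ for its value, if any. By inspection of the schemes, a configuration with a legitimate index has one of the following forms.
\begin{enumerate}
\item[(C1)] $c(F)$ is a number computable from $c$ alone.
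\item[(C2)] $c(F)\simeq c'(F)$.
\item[(C3)] $c(F)\simeq c_a(F)$, where $a\simeq c'(F)$.
\item[(C4)] $c(F)\simeq H(\lambda n.c_n(F))$, where $H$ is $F$ or $\exists^2$.
\item[(C5)] $c(F)\simeq\Phi(\lambda g.c_g(F))$, where $g$ ranges over $2^\N$.
\end{enumerate}
The form does not depend on $F$, and the configurations on the right are uniformly arithmetical in $c$ and their subscripts. They are the \emph{immediate subcomputations} of $c$ at $F$, where in (C3) we only count $c'$ and the $c_a$ with $a=c'(F)$. If $c(F)$ is defined, then so are its immediate subcomputations, and there is no infinite descending sequence of subcomputations starting at $c$.

\smallskip

Thirdly, the notation $\{e\}(F,z,\vec a)$ is reserved for computations \emph{without} $\Phi$. The \emph{section} $\sect(F,z)$ is the countable set of reals computable from $F$ and the real $z$. We use the recursion and substitution theorems freely, along with the following standard facts (\cite{Kle, LN, Mos}).
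\begin{enumerate}
\item[(F1)] If $y\in\sect(F,z)$, then $\sect(F,y,z)=\sect(F,z)$. The reals computable from $z$ alone are the $\Delta^1_1(z)$-reals.
\item[(F2)] If $F_t$ is uniformly arithmetical in the real $t$, then the relation $\{e\}(F_t,y,\vec a)\simeq b$ is $\Pi^1_1$ in all its variables.
\item[(F3)] (Gandy selection) If $P$ is $\Pi^1_1$, then from $z,\vec a$ we can compute some $n$ with $P(z,\vec a,n)$, whenever there is one.
\end{enumerate}

\subsection{Structure functionals and lameness}\label{oracles}
For a class $\Gamma$ of subsets of $2^\N$, the functional $\Omega_\Gamma$ has domain $\Gamma$. Its value is $0$ on the empty set and $1$ otherwise. We write $\Ob$, $\Oc$, $\Omega_C$, $\Omega_\Delta$, and $\Os$ when $\Gamma$ consists of, respectively, the sets with at most one element, the countable sets, the closed sets, the ambivalent sets, and the $F_\sigma$-sets. Using subsets of $\R$ instead gives equivalent functionals.

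The functional $\Omega$ has the same domain as $\Ob$ and returns the element of its input, if there is one. The two are equivalent by \cite[\S3.4.2]{NS22}. Their equivalence class is the \emph{$\Omega$-cluster}.

\smallskip

In \cite{NS24}, a functional is called \emph{lame} if it computes no more reals than $\exists^2$ does. We need a uniform version of this notion.

\begin{defi}[Uniform lameness]
A partial functional $\Phi$ of type $3$ is \emph{uniformly lame} if there is an index $d$ such that $\{d\}(z,e)=\Phi(G)$ whenever $G=\lambda g.\{e\}(z,g)$ is total and belongs to $\dom(\Phi)$.
\end{defi}

\begin{lemma}\label{lame}
If $\Gamma$ consists of $F_\sigma$-sets, then $\Omega_\Gamma$ is uniformly lame.
\end{lemma}
\begin{proof}
Let $X=\lambda g.\{e\}(z,g)$ be in $\Gamma$. By Louveau's theorem (\cite{Lou}), a $\Delta^1_1(z)$-set that is $F_\sigma$ is $\Sigma^0_2(y)$ for some $\Delta^1_1(z)$-real $y$. Hence, if $X\neq\emptyset$, then $X$ includes a non-empty $\Pi^0_1(y)$-subset of $2^\N$, whose leftmost point is $\Delta^1_1(z)$. Now consider the relation
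\[
\big[n=0\wedge(\forall g)(\{e\}(z,g)\simeq0)\big]\vee\big[n=1\wedge(\exists g\in\Delta^1_1(z))(\{e\}(z,g)\simeq1)\big].
\]
It is $\Pi^1_1$ by Kleene's theorem on restricted quantification, and it holds exactly for $n=\Omega_\Gamma(X)$. Apply (F3).
\end{proof}

\subsection{Input spaces and tables}\label{inputs}
Clopen subsets of $2^\N$ are coded by numbers. An \emph{input space} $\X$ is one of the following:
\begin{itemize}
\item the space $\T$ of all functionals of type $2$,
\item the space $\E$ of countable subsets of $2^\N$,
\item the space $\K_U$ of closed subsets of $2^\N$ disjoint from the clopen set $U$.
\end{itemize}
We write $\K$ for $\K_\emptyset$.

\begin{defi}[Tables]
A \emph{table} is a real $t$ coding a sequence of \emph{entries} $(x_i,a_i)_{i\in\N}$, with \emph{points} $x_i\in2^\N$ and \emph{values} $a_i\in\N$. We write $t\sqsubset F$ if $F(x_i)=a_i$ for all $i$. A table is \emph{consistent} if $t\sqsubset F$ for some $F\in\X$.
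\end{defi}

Each table has a \emph{completion} $F_t$, uniformly arithmetical in $t$. For $\T$ and $\E$, we put $F_t(x)=a_i$ for the least $i$ with $x=x_i$, and $F_t(x)=0$ if there is no such $i$. For $\K_U$, we let $F_t$ be the closure of $\{x_i:a_i=1\}$. In all cases,
\begin{equation}\label{compl}
t\sqsubset F\in\X\quad\text{implies}\quad t\sqsubset F_t\in\X.
\end{equation}
In particular, consistency is arithmetical, uniformly in $U$.

\smallskip

Two functionals \emph{agree on} a set of reals if they take the same values at its binary members. The next lemma is well known.

\begin{lemma}[Locality]\label{local}~
\begin{enumerate}
\item[(a)] If $F'$ agrees with $F$ on $\sect(F,z)$, then $\{e\}(F,z,\vec a)\simeq\{e\}(F',z,\vec a)$ for all $e,\vec a$. In particular, $\sect(F',z)=\sect(F,z)$.
\item[(b)] If $\{e\}(F,z)\simeq b$, there is a table $t\sqsubset F$ in $\sect(F,z)$ such that $\{e\}(F',z)\simeq b$ whenever $t\sqsubset F'$.
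\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use induction on whichever computation converges. The input is only consulted in (C4). Once the subcomputations are known to have the same values, the real at which it is consulted lies in $\sect(F,z)$.

For (b), use the recursion theorem. The table of a computation is obtained by merging the tables of its immediate subcomputations, and adding the entry consulted in (C4), if any. In (C1) we use the entry of $F$ at $00\dots$.
\end{proof}

Finally, the argument for the weakness of $\Omega$ in \cite[\S3.4.2]{NS22} gives the following.

\begin{lemma}[Simulation]\label{simul}
If $\Phi$ is uniformly lame, there is an index $d^*$ such that $c(F_t)\simeq b$ implies $\{d^*\}(c,t)\simeq b$, for all configurations $c$ and tables $t$.
\end{lemma}
\begin{proof}
We define $d^*$ by the recursion theorem. It follows (C1)-(C4), using $\exists^2$ to evaluate $F_t$. In (C5), it applies $d$ to the real $\langle c,t\rangle$ and an index for $\lambda g.\{d^*\}(c_g,t)$. Correctness follows by induction on the computation of $c(F_t)$.
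\end{proof}

\section{A separation theorem for sets of functionals}\label{sep}
\subsection{Introduction}
In this section, we study properties of a functional that can be certified by a table. The oracle $\Phi$ plays no role here. We proceed as follows.
\begin{itemize}
\item We introduce \emph{analytic} relations on an input space (Section \ref{ana}).
\item We show that disjoint analytic sets have a computable separator (Section~\ref{lusin}).
\item We derive two theorems on families of functions with analytic graph (Section \ref{perfect}). These will handle the applications of $\Phi$ in Section \ref{elim}.
\end{itemize}

\subsection{Analytic relations}\label{ana}
Fix an input space $\X$ and a real $z$.

\begin{defi}[Analytic relations]\label{defana}
A relation $A(F,y)$ on $\X\times\N^\N$ is \emph{$z$-analytic} if there is a $\Sigma^1_1(z)$-relation $R$ such that for all $F\in\X$ and all $y$,
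\[
A(F,y)\leftrightarrow(\exists t\sqsubset F)R(t,y).
\]
The same definition applies with any finite number of real or number variables.
\end{defi}

For clopen $V\supseteq U$, the same $R$ defines the restriction of $A$ from $\K_U$ to $\K_V$.

We call a table $t$ \emph{saturated for $y$} if every binary member of $\sect(F_t,y)$ is a point of $t$. This says that for each $e$, either $\lambda n.\{e\}(F_t,y,n)$ is not a total binary sequence, or there is $i$ with $\{e\}(F_t,y,n)\not\simeq1-x_i(n)$ for all $n$. Hence saturation is $\Sigma^1_1$ by (F2).

If $t\sqsubset F\in\X$, then $F$ and $F_t$ agree on the points of $t$. By Lemma \ref{local}(a), such a table is saturated for $y$ if and only if its points include all binary members of $\sect(F,y)$. In that case $F$ and $F_t$ agree on $\sect(F,y)$. Thus every table $s\sqsubset F$ extends to a table $t\sqsubset F$ that is saturated for $y$.

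\begin{lemma}\label{closure}~
\begin{enumerate}
\item[(a)] The $z$-analytic relations include the $\Sigma^1_1(z)$-relations and the relation $t\sqsubset F$. They are closed under $\wedge$, $\vee$, number quantifiers, existential real quantifiers, and arithmetical substitutions for the real variables.
\item[(b)] The relations $\{e\}(F,y,\vec a)\not\simeq b$ and $x\notin\sect(F,y)$ are $z$-analytic.
\item[(c)] If $A$ is $z$-analytic, then $(\exists F\in\X)A(F,y)$ is $\Sigma^1_1(z)$, uniformly in $U$ in case $\X=\K_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is immediate, since countably many tables can be merged into one. For (b), we have $\{e\}(F,y,\vec a)\not\simeq b$ if and only if there is $t\sqsubset F$, saturated for $y$, with $\{e\}(F_t,y,\vec a)\not\simeq b$. Moreover, $x\notin\sect(F,y)$ means $(\forall e)(\exists n)(\{e\}(F,y,n)\not\simeq x(n))$. The statement in (c) says that $R(t,y)$ holds for some consistent $t$.
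\end{proof}

We shall use the usual tree representation. Given $R$ as in Definition \ref{defana}, there is a tree $T$ on $\N$, Turing computable from $z$, with the following property. The pairs $(t,y)$ with $t$ consistent and $R(t,y)$ are exactly the pairs $(t^w,y^w)$ for $w\in[T]$. Here $t^w=(x^w_i,a^w_i)_{i\in\N}$ and $y^w$ are fixed projections of $w$. Each value and each bit of a point is therefore \emph{determined} by a finite initial segment $u$ of $w$. We write $x_i[u]$ for the initial segment of $x_i^w$ determined by $u$.

\subsection{Separation}\label{lusin}
A \emph{separator} for $A_0,A_1\subseteq\X$ is a total map $D:\X\to\{0,1\}$, computable from $z$, with $D=k$ on $A_k$ for $k=0,1$. If there is one, the two sets are \emph{separable}. We first show that separators can be found uniformly.

\begin{lemma}\label{unif}~
\begin{enumerate}
\item[(a)] Let $(A^n_0,A^n_1)_{n\in\N}$ be separable pairs that are $z$-analytic uniformly in $n$. Then $z$ computes a sequence of indices for separators. The $n$-th pair may be taken in a space $\K_{U_n}$ depending computably on $n$.
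\item[(b)] Let the sets $A^m_0,A^n_1\subseteq\X$ be uniformly $z$-analytic. If each pair $(A^m_0,A^n_1)$ is separable, then so are $\bigcup_mA^m_0$ and $\bigcup_nA^n_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An index $e$ fails to give a separator for the $n$-th pair exactly if there is $F$ in the space such that either $\{e\}(F,z)\not\simeq k$ for both $k=0,1$, or $F\in A^n_k$ and $\{e\}(F,z)\not\simeq k$ for some $k$. This is $\Sigma^1_1(z)$ by Lemma \ref{closure}, so (F3) gives (a). For (b), take separators $D_{m,n}$ as in (a), and put $D(F)=0$ if and only if $(\exists m)(\forall n)(D_{m,n}(F)=0)$.
\end{proof}

\begin{thm}[Separation theorem]\label{separation}
Any two disjoint $z$-analytic subsets of an input space are separable.
\end{thm}
\begin{proof}
Let $A_0,A_1$ be $z$-analytic and not separable, with trees $T_0,T_1$. We find a common element. Let $A_k[u]$ be the set of $F\in\X$ such that $t^w\sqsubset F$ for some $w\in[T_k]$ extending $u$. Call $(u,v)$ \emph{inseparable} if $A_0[u]$ and $A_1[v]$ are not separable. In that case both sets are non-empty, so $u\in T_0$ and $v\in T_1$. The pair of empty strings is inseparable. By Lemma \ref{unif}(b), an inseparable pair has inseparable extensions in which both strings are as long as we wish.

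\smallskip

First of all, suppose that $\X$ is $\T$ or $\E$.

\begin{claim}\label{clash}
Let $(u,v)$ be inseparable. Suppose that $u$ determines $a_i=a$ and $v$ determines $a_j=b$, where $a\neq b$. Then there is an inseparable extension $(u',v')$ with $x_i[u']\perp x_j[v']$.
\end{claim}
\begin{proof}
Suppose not. By Lemma \ref{unif}(a), we have uniformly computable separators $D_{u',v'}$ for all extensions $(u',v')$ with $x_i[u']\perp x_j[v']$. Given $F\in\X$, we compute the following sets of strings, where $u'\supseteq u$ and $v'\supseteq v$:
\begin{align*}
L&=\{x_i[u']:(\forall v')(x_i[u']\perp x_j[v']\to D_{u',v'}(F)=0)\},\\
M&=\{x_j[v']:(\forall u')(x_i[u']\perp x_j[v']\to D_{u',v'}(F)=1)\}.
\end{align*}
Every string in $L$ is compatible with every string in $M$. Hence, if both sets are infinite, all their members are initial segments of a single $x\in2^\N$, which we can compute. Define $D(F)$ as follows.
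\begin{itemize}
\item If $L$ is finite, then $D(F)=1$.
\item If $L$ is infinite and $M$ is finite, then $D(F)=0$.
\item If both are infinite, then $D(F)=0$ if $F(x)=a$, and $D(F)=1$ otherwise.
\end{itemize}
Suppose that $w$ witnesses $F\in A_0[u]$. Then $L$ contains arbitrarily long initial segments of $x^w_i$. So either $M$ is finite, or $x=x^w_i$ and $F(x)=a$. In both cases $D(F)=0$. Similarly, suppose that $w$ witnesses $F\in A_1[v]$. Then $M$ is infinite, and either $L$ is finite or $F(x)=F(x_j^w)=b$. In both cases $D(F)=1$. Thus $D$ separates $A_0[u]$ and $A_1[v]$, a contradiction.
\end{proof}

Treating all pairs $(i,j)$ in turn, we build an increasing sequence of inseparable pairs with limits $w_0\in[T_0]$ and $w_1\in[T_1]$, such that $a^{w_0}_i\neq a^{w_1}_j$ implies $x^{w_0}_i\neq x^{w_1}_j$. Each of $t^{w_0}$ and $t^{w_1}$ is consistent, so their union is consistent too. Its completion lies in $A_0\cap A_1$.

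\smallskip

Secondly, suppose that $\X=\K_U$. For clopen $V\supseteq U$, we say that $(u,v)$ is inseparable \emph{on $\K_V$} if this holds after restricting everything to $\K_V$. Lemma \ref{unif}(b) applies to each of these spaces.

\begin{claim}\label{promise}
Let $(u,v)$ be inseparable on $\K_V$, and suppose that $u$ determines $a_j=0$. Then there are $u'\supseteq u$ and $\sigma\subseteq x_j[u']$ such that $(u',v)$ is inseparable on $\K_{V\cup[\sigma]}$. The same holds with the roles of $u$ and $v$ reversed.
\end{claim}
\begin{proof}
Suppose not. Let $B_\sigma$ be the union of the sets $A_0[u']$ with $u'\supseteq u$ and $\sigma\subseteq x_j[u']$. By Lemma \ref{unif}, we have uniformly computable separators $D_\sigma$ for $B_\sigma$ and $A_1[v]$ on $\K_{V\cup[\sigma]}$. For $X\in\K_V$ and $k\in\N$, consider the closed set
\[
C_k=\{y\in2^\N:D_\sigma(X\setminus[\sigma])=0\text{ for all }\sigma\subset y\text{ of length at least }k\}.
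\]
Suppose that $w$ witnesses $X\in A_0[u]$. Then $x^w_j\notin X$. For all sufficiently long $\sigma\subset x^w_j$ we thus have $X\setminus[\sigma]=X\in B_\sigma$. Hence $x^w_j\in C_k\setminus X$ for some $k$.

Now suppose that $X\in A_1[v]$ and $y\notin X$. For all sufficiently long $\sigma\subset y$ we have $X\setminus[\sigma]=X$, and so $D_\sigma(X\setminus[\sigma])=1$. Hence $C_k\subseteq X$ for all $k$.

The set $C_k$ is given by a binary tree computable from $X$ and $z$. Using $\exists^2$, we decide whether $C_k$ is empty and, if not, compute a dense sequence in it. Since $X$ is closed, $C_k\subseteq X$ holds if and only if this sequence lies in $X$. We can therefore decide whether $(\forall k)(C_k\subseteq X)$. This separates $A_0[u]$ and $A_1[v]$ on $\K_V$, a contradiction.
\end{proof}

Treating all entries in turn, we build increasing sequences $u_n,v_n,V_n$, with $V_0=U$ and $(u_n,v_n)$ inseparable on $\K_{V_n}$. We arrange that the limits are paths $w_0\in[T_0]$ and $w_1\in[T_1]$, and that each point with value $0$ in $t^{w_0}$ or $t^{w_1}$ lies in some $V_n$. Put $X=2^\N\setminus\bigcup_nV_n$, which is in $\K_U$.

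Suppose that $a^{w_0}_i=1$ and fix $n$. For large $m$, the set $A_0[u_m]$ meets $\K_{V_m}$, so $x_i[u_m]$ extends to a point outside $V_n$. As $V_n$ is open, we get $x^{w_0}_i\notin V_n$. The same applies to $w_1$. Hence $t^{w_0}\sqsubset X$ and $t^{w_1}\sqsubset X$, i.e.\ $X\in A_0\cap A_1$.
\end{proof}

\begin{cor}[Unique witnesses]\label{unique}
Let $A$ be $z$-analytic, and suppose that for each $F\in\X$ there is at most one $y$ with $A(F,y)$. Then there is a total $h:\X\to\N^\N$, computable from $z$, such that $A(F,y)$ implies $y=h(F)$, and hence $y\in\sect(F,z)$.
\end{cor}
\begin{proof}
The sets of $F$ satisfying $(\exists y)(A(F,y)\wedge y(n)=k)$ and $(\exists y)(A(F,y)\wedge y(n)\neq k)$ are disjoint and uniformly $z$-analytic. By Theorem \ref{separation} and Lemma \ref{unif}(a), they have uniformly computable separators $D_{n,k}$. Let $h(F)(n)$ be the least $k$ with $D_{n,k}(F)=0$, and $0$ if there is none.
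\end{proof}

\subsection{Two perfect set constructions}\label{perfect}
Both constructions start from a $z$-analytic relation `$w$ fits $F$'. A \emph{realisation} in $\X$ of a tuple of strings $(u_1,\dots,u_k)$ is a tuple $(F,w_1,\dots,w_k)$ with $F\in\X$ such that each $w_l$ extends $u_l$ and fits $F$. A realised tuple remains realised if we repeat some of its strings, or lengthen them along a realisation.

\begin{lemma}[Splitting]\label{split}
Let $(u_1,\dots,u_k)$ be realised, let $l\neq m$, and let $\xi,\eta:\N^\N\to2^\N$ be Turing computable. If $\xi(w_l)\notin\sect(F,z)$ in every realisation, then $\xi(w_l)\neq\eta(w_m)$ in some realisation.
\end{lemma}
\begin{proof}
Suppose that $\xi(w_l)=\eta(w_m)$ in every realisation. Let $(F,\vec w)$ and $(F,\vec w')$ be realisations with the same $F$. Replacing $w'_m$ by $w_m$ in the second one gives another realisation, so $\xi(w'_l)=\eta(w_m)=\xi(w_l)$. Thus Corollary \ref{unique} applies to the $z$-analytic relation `$y=\xi(w_l)$ for some realisation $(F,\vec w)$'. It gives $\xi(w_l)\in\sect(F,z)$, a contradiction.
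\end{proof}

\begin{thm}\label{shatter}
Let $\X$ be $\T$ or $\E$, and let $\D\subseteq\X$. Let $G_F:2^\N\to\N$ be given for each $F\in\D$, such that the relation `$F\in\D\wedge G_F(g)=b$' is $z$-analytic. Suppose that some $F,F'\in\D$ agree on $\sect(F,z)$ while $G_F\neq G_{F'}$.
\begin{enumerate}
\item[(a)] If $\X=\T$, the family $(G_F)_{F\in\D}$ has $2^{\mathfrak c}$ distinct members, where $\mathfrak c=2^{\aleph_0}$.
\item[(b)] If $\X=\E$, some member of this family is not of Baire class $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $R(t,g,b)$ define the given relation. We may assume that $R$ is preserved when entries are added to $t$. Fix $F,F'$ as in the hypothesis, and $g_*$ such that $b_0=G_F(g_*)$ and $b_1=G_{F'}(g_*)$ differ.

Consider the triples $(g,t^0,t^1)$ in which $t^0=(x_i,a^0_i)_{i}$ and $t^1=(x_i,a^1_i)_{i}$ are consistent tables with the same points, and $R(t^k,g,b_k)$ holds for $k=0,1$. These triples form a $\Sigma^1_1(z)$-set, which we represent by a tree $T$. For $H\in\X$, we say that $w$ \emph{fits} $H$ if $w\in[T]$ and its triple satisfies
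\[
t^0\sqsubset H\quad\text{and}\quad(\forall i)\big(a^0_i\neq a^1_i\to x_i\notin\sect(H,z)\big).
\]
This is $z$-analytic by Lemma \ref{closure}. Moreover, some $w$ fits $F$. Indeed, take tables witnessing $G_F(g_*)=b_0$ and $G_{F'}(g_*)=b_1$, and let $t^0$ and $t^1$ record $F$ and $F'$ on the points of both.

\smallskip

Next, fix a realised tuple, positions $l\neq m$, and numbers $i,j$. We claim that the tuple has a realised extension in which $u_l$ determines $a^0_i,a^1_i$, the string $u_m$ determines $a^0_j,a^1_j$, and
\begin{equation}\label{indep}
\text{either these four values are equal, or }x_i[u_l]\perp x_j[u_m].
\end{equation}
To see this, first lengthen the strings along a realisation so that the four values are determined, and suppose that they are not all equal. It suffices to find a realisation with $x^{w_l}_i\neq x^{w_m}_j$. If $a^0_i=a^1_i$ and $a^0_j=a^1_j$, any realisation will do, since its functional takes different values at these two points. Otherwise, by symmetry, we may assume $a^0_i\neq a^1_i$. Then the definition of `fits' allows us to apply Lemma \ref{split}. This proves the claim.

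\smallskip

We now build realised tuples $(u_s)_{s\in2^n}$, by recursion on $n$. We require that $u_s$ has length at least $|s|$ and extends the strings given by the initial segments of $s$. At each level we duplicate all strings, and then secure \eqref{indep} for all pairs of distinct positions and all $i,j\leq n$.

Every $\alpha\in2^\N$ yields a path through $T$, and hence a triple $(g_\alpha,t^0_\alpha,t^1_\alpha)$. By \eqref{indep}, if $\alpha\neq\beta$, then $t^k_\alpha$ and $t^{k'}_\beta$ agree on their common points, for all $k,k'$. Let $I$ be a partial map from $2^\N$ to $\{0,1\}$, with countable domain in case $\X=\E$. The union of the tables $t^{I(\alpha)}_\alpha$ is then a partial function, and its extension by $0$ is some $F_I\in\X$. By the choice of $R$, for each $\alpha\in\dom(I)$ we have
\[
F_I\in\D\quad\text{and}\quad G_{F_I}(g_\alpha)=b_{I(\alpha)}.
\]
Letting $I$ range over all total maps, we obtain (a).

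For (b), maps $I$ with two-element domain show that the continuous map $\alpha\mapsto g_\alpha$ is injective. Its image is thus a Cantor set. Choose $I$ with countable domain such that $I^{-1}(0)$ and $I^{-1}(1)$ are both dense. The restriction of $G_{F_I}$ to this Cantor set has no point of continuity, so $G_{F_I}$ is not of Baire class $1$.
\end{proof}

The second construction is a version of the Lusin-Novikov theorem for closed inputs.

\begin{thm}\label{novikov}
Let $A\subseteq\K_U\times2^\N$ be $z$-analytic, and suppose that $\{g:A(X,g)\}$ is countable for every $X\in\K_U$. Then $A(X,g)$ implies $g\in\sect(X,z)$.
\end{thm}
\begin{proof}
Let $T$ be a tree for $A$, with projections $t^w$ and $g^w$. We say that $w$ \emph{fits} $X$ if $w\in[T]$, $t^w\sqsubset X$, and $g^w\notin\sect(X,z)$. Suppose that some $w$ fits some $X\in\K_U$. We build clopen sets $U=V_0\subseteq V_1\subseteq\dots$ and tuples $(u_s)_{s\in2^n}$ realised in $\K_{V_n}$, starting with the empty string.

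To pass from level $n$ to level $n+1$, first duplicate all strings. Apply Lemma \ref{split} in $\K_{V_n}$ to each pair of positions in turn. After lengthening, distinct positions determine incompatible initial segments of $g^w$. Now fix a realisation $(X,(w_s)_s)$ of the resulting tuple. For each $s$ and each $j\leq n$ with $a^{w_s}_j=0$, choose $\sigma\subset x^{w_s}_j$ with $[\sigma]\cap X=\emptyset$. Let $V_{n+1}$ be the union of $V_n$ and these finitely many cylinders. Finally, lengthen each $u_s$ along $w_s$ until it has length above $n$, determines $a_0,\dots,a_n$, and determines the chosen segments $\sigma$. The new tuple is realised in $\K_{V_{n+1}}$.

Each $\alpha\in2^\N$ yields a path $w_\alpha\in[T]$, and the reals $g^{w_\alpha}$ are pairwise distinct. Put $Y=2^\N\setminus\bigcup_nV_n$, which is in $\K_U$. The points of $t^{w_\alpha}$ with value $0$ are outside $Y$ by construction. For each $n$, a point with value $1$ is a limit of points outside the open set $V_n$, as at the end of the proof of Theorem \ref{separation}. Such a point thus lies in $Y$. Hence $t^{w_\alpha}\sqsubset Y$, and so $A(Y,g^{w_\alpha})$, for all $\alpha$. This contradicts the assumption of countability.
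\end{proof}

\section{Eliminating partial functionals}\label{elim}
\subsection{Introduction}
We prove the elimination theorem in Section \ref{proof}. We then apply it to the following topics.
\begin{itemize}
\item Total functionals computable in structure functionals (Section \ref{total}).
\item Separations between clusters (Section \ref{clusters}).
\end{itemize}
Section \ref{bounded} contains a positive result, which shows that the theorem fails for closed sets of bounded rank.

\subsection{The elimination theorem}\label{proof}
Throughout this section, $\Phi$ is a uniformly lame partial functional of type $3$, and we are in one of the following three cases.
\begin{enumerate}
\item[(A)] $\X=\T$, and $\dom(\Phi)$ has fewer than $2^{\mathfrak c}$ elements.
\item[(B)] $\X=\E$, and every member of $\dom(\Phi)$ is of Baire class $1$.
\item[(C)] $\X=\K$, and every member of $\dom(\Phi)$ vanishes outside a countable set.
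\end{enumerate}

A \emph{condition} is a pair $p=(s,U)$, where $s$ is a table or is empty, and $U$ is clopen. In cases (A) and (B) we require $U=\emptyset$ and put $\X_p=\X$. In case (C) we put $\X_p=\K_U$. We let $\D_p=\{F\in\X_p:s\sqsubset F\}$. A condition \emph{extends} $p$ if it arises from $p$ by adding entries to $s$ and enlarging $U$.

\begin{defi}[Tame and wild]
Let $c$ be a configuration such that $c(F)$ is defined for all $F\in\D_p$. We call $c$ \emph{tame on $p$} if $c(F)=c(F')$ whenever $F,F'\in\D_p$ agree on $\sect(F,c,p)$. Otherwise, we call $c$ \emph{wild on $p$}.
\end{defi}

We shall prove that wild configurations do not exist. The next lemma explains why this is enough.

\begin{lemma}\label{graph}
There is a $\Sigma^1_1$-relation $R$ such that, whenever $c$ is tame on $p$, we have for all $F\in\X_p$ and $b\in\N$:
\begin{equation}\label{gr}
\big[F\in\D_p\wedge c(F)=b\big]\leftrightarrow(\exists t\sqsubset F)R(t,c,p,b).
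\end{equation}
Consequently, if $p$ and the sequence $(c_n)_{n\in\N}$ are arithmetical in $z$, and all $c_n$ are tame on $p$, then $F\mapsto\lambda n.c_n(F)$ is computable on $\D_p$ from $z$, without $\Phi$.
\end{lemma}
\begin{proof}
Let $d^*$ be as in Lemma \ref{simul}. Let $R(t,c,p,b)$ state that $t$ contains the entries of $p$, that $t$ is saturated for $\langle c,p\rangle$, and that $\{d^*\}(c,t)\not\simeq b'$ for all $b'\neq b$. This relation is $\Sigma^1_1$.

For $F\in\X_p$, there is $t\sqsubset F$ with the first two properties if and only if $F\in\D_p$. For any such $t$, the completion $F_t$ lies in $\D_p$ by \eqref{compl}, and it agrees with $F$ on $\sect(F,c,p)$. Tameness gives $c(F)=c(F_t)=\{d^*\}(c,t)$, and \eqref{gr} follows.

For the second part, apply Corollary \ref{unique} to the relation $F\in\D_p\wedge(\forall n)(c_n(F)=y(n))$, which is $z$-analytic by \eqref{gr}.
\end{proof}

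\begin{lemma}[Descent]\label{descent}
If $c$ is wild on $p$, there are an extension $q$ of $p$ and a configuration $c^*$, wild on $q$, such that $c^*$ is an immediate subcomputation of $c$ at every $F\in\D_q$.
\end{lemma}
\begin{proof}
Put $z=\langle c,p\rangle$. Fix $F,F'\in\D_p$ that agree on $\sect(F,z)$ and satisfy $c(F)\neq c(F')$. Form (C1) is impossible.

The configurations $c'$ in (C2) and (C3), $c_n$ in (C4), and $c_g$ in (C5) are immediate subcomputations of $c$ at every input. They are therefore defined on all of $\D_p$. If one of them is wild on $p$, we take it as $c^*$ and put $q=p$. So we assume that they are all tame on $p$, and distinguish cases.

\smallskip

In case (C2), we have $\sect(F,c',p)\subseteq\sect(F,z)$. Hence $c'(F)=c'(F')$, a contradiction.

\smallskip

In case (C3), Lemma \ref{graph} provides an index $e$ such that $c'(H)=\{e\}(H,z)$ for all $H\in\D_p$. Put $a=c'(F)$. By Lemma \ref{local}(b), there is a table $t\sqsubset F$ in $\sect(F,z)$ such that $\{e\}(H,z)=a$ whenever $t\sqsubset H$. Let $q$ arise from $p$ by adding the entries of $t$. For every $H\in\D_q$, the configuration $c_a$ is an immediate subcomputation of $c$ at $H$, and $c_a(H)=c(H)$. The points of $t$ are in $\sect(F,z)$, so $\D_q$ contains both $F$ and $F'$. By (F1), we have $\sect(F,c_a,q)\subseteq\sect(F,z)$. Thus $F$ and $F'$ witness that $c_a$ is wild on $q$, as required.

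\smallskip

In case (C4), the real $h=\lambda n.c_n(F)$ is in $\sect(F,z)$ by Lemma \ref{graph}. Tameness gives $h=\lambda n.c_n(F')$. Since $F(h)=F'(h)$, we get $c(F)=c(F')$, a contradiction.

\smallskip

In case (C5), put $G_H=\lambda g.c_g(H)$ for $H\in\D_p$. Each $G_H$ belongs to $\dom(\Phi)$, because $c(H)$ is defined. Moreover $G_F\neq G_{F'}$. By \eqref{gr}, the relation $H\in\D_p\wedge G_H(g)=b$ is $z$-analytic on $\X_p$. In cases (A) and (B), Theorem \ref{shatter} now contradicts the assumption on $\dom(\Phi)$.

In case (C), apply Theorem \ref{novikov} to the relation $H\in\D_p\wedge G_H(g)\neq0$. It follows that $G_F$ and $G_{F'}$ both vanish outside the set $\sect(F,z)=\sect(F',z)$. For $g$ in this set, (F1) gives $\sect(F,c_g,p)\subseteq\sect(F,z)$. Hence $G_F(g)=G_{F'}(g)$, by the tameness of $c_g$. Thus $G_F=G_{F'}$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{nowild}
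No configuration is wild on any condition.
\end{lemma}
\begin{proof}
Suppose that $c^0$ is wild on $p_0$. By Lemma \ref{descent}, there are configurations $c^n$ and successive extensions $p_n=(s_n,U_n)$ such that $c^n$ is wild on $p_n$, and $c^{n+1}$ is an immediate subcomputation of $c^n$ throughout $\D_{p_{n+1}}$. Each $\D_{p_n}$ is non-empty, by wildness. It suffices to arrange that some $F$ lies in all $\D_{p_n}$. Indeed, $c^0(F)$ is then defined, although it has an infinite descending sequence of subcomputations.

In cases (A) and (B), the union of the $s_n$ is consistent, and we let $F$ be its completion.

In case (C), we insert an extra step. Suppose that $c$ is wild on $(s,U)$, as witnessed by $X,X'$, and let $(x,0)$ be an entry of $s$. Since $X\cup X'$ is closed and omits $x$, there is $\sigma\subset x$ such that $[\sigma]$ is disjoint from $X\cup X'$. Clopen sets are coded by numbers, so enlarging $U$ does not change the relevant section. Hence $X,X'$ also witness that $c$ is wild on $(s,U\cup[\sigma])$.

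By bookkeeping, we may therefore assume that each point with value $0$ in some $s_m$ lies in some $U_n$. A point with value $1$ lies in no $U_n$, since all $\D_{p_n}$ are non-empty. The closed set $2^\N\setminus\bigcup_nU_n$ thus belongs to all $\D_{p_n}$.
\end{proof}

We have now arrived at our main theorem.

\begin{thm}[Elimination theorem]\label{main}
Let $\Phi$ be uniformly lame, and let $\X$ and $\Phi$ be as in \textup{(A)}, \textup{(B)}, or \textup{(C)}. If $\Psi:\X\to\N^\N$ is computable in $\Phi$, $\exists^2$, and a real $z$, then $\Psi$ is computable in $\exists^2$ and $z$.
\end{thm}
\begin{proof}
We have $\Psi(F)(n)=c_n(F)$ for all $F\in\X$, where the sequence $(c_n)_{n\in\N}$ is Turing computable from $z$. Let $p$ be the condition with no entries and $U=\emptyset$, so that $\D_p=\X$. All $c_n$ are tame on $p$ by Lemma \ref{nowild}. Now apply Lemma \ref{graph}.
\end{proof}

\subsection{Total functionals}\label{total}
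There are only $\mathfrak c$ many $F_\sigma$-sets. Hence Lemma \ref{lame} and case (A) give the following.

\begin{cor}\label{cortotal}
Every total functional of type $3$ that is computable in $\Os+\exists^2$ is computable in $\exists^2$. In particular, if $\Phi$ is not computable in $\exists^2$, there is no total $\Psi$ of type $3$ with $\Phi\leq\Psi\leq\Os$.
\end{cor}

For $\Phi=\Omega$, we recover the theorems of \cite{NS22} and \cite{NS24} quoted in Section \ref{intro}. The corollary also shows that there is no total functional in the cluster of $\Omega_\Delta$, of $\Oc$, or of $\Os$.

\begin{rem}[Optimality]
First of all, $F_\sigma$ cannot be replaced by $G_\delta$. The paths through a tree on $\N$ form a $G_\delta$-set under the usual embedding of $\N^\N$ in $2^\N$. Thus $\Omega_{G_\delta}$ computes the Suslin functional, which is total and not computable in $\exists^2$.

Secondly, the bound in (A) is the best possible, as $2^{\mathfrak c}$ is the size of $\T$. Consider the total functional that decides whether an arbitrary set is meagre. It is uniformly lame, because meagreness of $\Delta^1_1(z)$-sets is uniformly $\Delta^1_1(z)$ (see \cite{Kec73}). By Lemma \ref{local}(a), it is not computable in $\exists^2$, since it distinguishes $\emptyset$ from the set of non-hyperarithmetical points.

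Thirdly, $\exists^2$ cannot be replaced by the Suslin functional. Together with $\Omega$, the latter computes the total functional for $\Sigma^1_2$-comprehension (see \cite[\S3.4.2]{NS22}).
\end{rem}

\subsection{Separating the clusters}\label{clusters}
We first apply case (C). A \emph{Baire realiser} maps each sequence of dense open subsets of $[0,1]$ to a point in their intersection. No Baire realiser is computable in a functional of type $2$ (\cite[\S6]{NS20}; see also \cite[\S1.2.2]{NS24}).

\begin{cor}\label{corclosed}
None of the following is computable in $\Oc+\exists^2$, and hence none is computable in $\Omega+\exists^2$:
\begin{enumerate}
\item[(i)] the functional $\Omega_C$,
\item[(ii)] the Lebesgue measure on closed subsets of $[0,1]$,
\item[(iii)] the supremum of upper semi-continuous Riemann integrable functions on $[0,1]$,
\item[(iv)] a Baire realiser.
\end{enumerate}
\end{cor}
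\begin{proof}
By Lemma \ref{lame} and Theorem \ref{main}, a functional on $\K$ computable in $\Oc$ is computable in $\exists^2$. By Lemma \ref{local}(a), it takes the same value at $\emptyset$ and at every closed set without hyperarithmetical members. There are such closed sets of positive measure, as only countably many points have to be avoided. This excludes (i). Let $r:2^\N\to[0,1]$ be the binary value map. Considering the measure of $r(X)$ for $X\in\K$ excludes (ii).

For (iii), embed $X\in\K$ in the middle-third Cantor set. The characteristic function of the image is upper semi-continuous and Riemann integrable, and its supremum is $\Omega_C(X)$.

For (iv), associate to $X\in\K$ the open sets $O_n=[0,1]\setminus r(\{x:0^n1x\in X\})$. Using $\exists^2$ and the rationals, we decide whether $O_n$ is dense, and replace it by $[0,1]$ if it is not. A Baire realiser computable in $\Oc$ thus yields a functional on $\K$, which must be computable in $\exists^2$. Every sequence of dense open sets $O_n$ arises from the closed set
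\[
X=\{00\dots\}\cup\{0^n1x:n\in\N\wedge r(x)\notin O_n\},
\]
which is computable from that sequence. Hence $\exists^2$ computes a Baire realiser, a contradiction.
\end{proof}

Next, we apply case (B).

\begin{cor}\label{corctbl}
Neither $\Oc$, nor any functional that maps each countable $X\subseteq2^\N$ to a point of $2^\N\setminus X$, is computable in $\Omega_\Delta+\exists^2$.
\end{cor}
\begin{proof}
Characteristic functions of ambivalent sets are of Baire class $1$. By Lemma \ref{lame} and Theorem \ref{main}, it suffices to show that these functionals are not computable in $\exists^2$. By Lemma \ref{local}(a), no such computation distinguishes $\emptyset$ from $\{x\}$ when $x$ is not hyperarithmetical. This excludes $\Oc$.

Now let $X$ be the set of hyperarithmetical points of $2^\N$. It agrees with the constant functional $1$ on the section of the latter. By Lemma \ref{local}(a), every point computable from $X$ and $\exists^2$ is hyperarithmetical, and so belongs to $X$.
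\end{proof}

By these two corollaries, $\Oc$ is incomparable with both $\Omega_C$ and $\Omega_\Delta$. All three lie between $\Omega$ and $\Os$, so \eqref{chain} follows.

The corollaries also delimit the second cluster theorem of \cite[\S4.3.2]{NS22}. By that theorem, $\Omega$ finds the maximum of a regulated upper semi-continuous function, and enumerates a countable set given with an injection into $\N$. In the first task, `regulated' cannot be weakened to `Riemann integrable'. In the second task, without the injection, $\Omega$ cannot even find a real outside the set.

\subsection{Closed sets of bounded rank}\label{bounded}
In this section, we extend the enumeration of finite sets in the first cluster theorem of \cite[\S4.2]{NS22}, which is the case $\alpha=1$ below. The successor step adapts the recursion used there. We write $X^{(\beta)}$ for the $\beta$-th Cantor-Bendixson derivative of $X$.

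\begin{thm}\label{rank}
The following task is in the $\Omega$-cluster: given a code for a countable ordinal $\alpha$ and a closed set $X\subseteq2^\N$ with $X^{(\alpha)}=\emptyset$, enumerate $X$.
\end{thm}
\begin{proof}
The case $\alpha=1$ computes $\Omega$. For the converse, it suffices to compute the tree $T_X=\{\sigma:[\sigma]\cap X\neq\emptyset\}$, since $\exists^2$ enumerates a countable closed set from its tree (\cite[\S4.3.1]{NS22}).

For $\beta\leq\alpha$, a \emph{$\beta$-witness} is a binary tree $S$ without dead ends such that $[S]\subseteq X$ and $[S]^{(\beta)}\neq\emptyset$. This property is decidable from $X$ and the code for $\alpha$. Indeed, the inclusion can be tested on a dense sequence in $[S]$, and the derivative is an arithmetical operation on trees. If $X^{(\beta)}\neq\emptyset$, then $T_X$ is a $\beta$-witness, and otherwise there is none.

Suppose that we have a test for $S=T_X$ that terminates on all $\beta$-witnesses $S$. The $\beta$-witnesses passing this test form a computable set with at most one element. Applying $\Omega$ to it, we either find $T_X$ or learn that $X^{(\beta)}=\emptyset$. We call this step \emph{searching at level $\beta$}.

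By the recursion theorem, we now define procedures $E_\beta$ such that $E_\beta(X)=T_X$ whenever $X^{(\beta)}=\emptyset$. The procedure $E_0$ returns the empty tree.

The procedure $E_{\beta+1}(X)$ searches at level $\beta$, and returns $E_\beta(X)$ if nothing is found. A witness $S$ passes its test if $E_{\beta+1}(X\cap[\sigma])$ is empty for all $\sigma\notin S$. By compactness, $X^{(\beta)}$ is finite. For $\sigma\notin S$, the set $(X\cap[\sigma])^{(\beta)}$ is a proper subset of $X^{(\beta)}$, since it misses $[S]^{(\beta)}$. Termination and correctness follow by induction on the size of $X^{(\beta)}$.

For a limit $\gamma$, compute an increasing sequence $(\beta_n)_{n\in\N}$ cofinal in $\gamma$. Let $B_n(X)$ search at level $\beta_n$ with the test $S=B_{n+1}(X)$, and return $E_{\beta_n}(X)$ if nothing is found. If $X^{(\gamma)}=\emptyset$, compactness gives $m$ with $X^{(\beta_m)}=\emptyset$. There are no $\beta_m$-witnesses, so $B_m(X)$ returns $T_X$ without calling $B_{m+1}$. By downward induction, $B_n(X)=T_X$ for all $n\leq m$. We put $E_\gamma=B_0$.
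\end{proof}

In conclusion, $\Omega$ decides emptiness for closed sets with a given bound on the rank, but not for all closed sets. We do not know whether it does so for all countable closed sets. We also leave open whether the remaining inequality $\Omega_C\leq\Omega_\Delta$ in \eqref{chain} is strict.

\begin{thebibliography}{99}

\bibitem{BI} M.~Blum and R.~Impagliazzo, \emph{Generic oracles and oracle classes}, Proc.\ 28th IEEE Symposium on Foundations of Computer Science (1987), 118--126.

\bibitem{Kec73} A.~S.~Kechris, \emph{Measure and category in effective descriptive set theory}, Ann.\ Math.\ Logic \textbf{5} (1973), 337--384.

\bibitem{Kec95} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{Kle} S.~C.~Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{91} (1959), 1--52.

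\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-order computability}, Springer, 2015.

\bibitem{Lou} A.~Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{260} (1980), 363--378.

\bibitem{Mos} Y.~N.~Moschovakis, \emph{Descriptive set theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem{NS20} D.~Normann and S.~Sanders, \emph{Open sets in computability theory and Reverse Mathematics}, arXiv:1910.02489.

\bibitem{NS22} D.~Normann and S.~Sanders, \emph{On the computational properties of basic mathematical notions}, arXiv:2203.05250.

\bibitem{NS24} D.~Normann and S.~Sanders, \emph{On some computational properties of open sets}, arXiv:2401.09053.

\bibitem{NS26} D.~Normann and S.~Sanders, \emph{On the computational properties of ambivalent sets and functions}, arXiv:2602.05620.

\end{thebibliography}

\end{document}
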